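\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
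\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Hyperbolic homogeneous distributions]{Kobayashi hyperbolic homogeneous distributions beyond semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seo classified the Kobayashi hyperbolic bracket generating distributions that are homogeneous under a linear semisimple Lie group. We extend the classification, in every rank and dimension, to a class of actions with a radical. It includes all actions of solvable groups and all actions of groups with compact Levi factor. The hyperbolic spaces are built from a flag domain by two kinds of extension, subject to three explicit conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold with a holomorphic bracket generating distribution $D$. Holomorphic curves tangent to $D$ are called \emph{horizontal}. Chains of horizontal discs define a pseudo-distance $d_{M,D}$, introduced by Seo \cite{Seo}; the infinitesimal version is due to Demailly \cite{Dem}. The pair $(M,D)$ is \emph{Kobayashi hyperbolic} if $d_{M,D}$ is a distance. It is \emph{$G$-homogeneous} if the connected Lie group $G$ acts on it transitively and almost effectively by automorphisms.

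For $D=T_M$, Nakajima proved that a homogeneous hyperbolic manifold is a Siegel domain, first for solvable $G$ \cite{Nak1} (see also \cite{KS}) and then in general \cite{Nak2}. For arbitrary $D$ and linear semisimple $G$, Seo \cite[Theorem 1.4]{Seo} showed that $(M,D)$ is hyperbolic exactly when it is covered by a canonical flag domain with its superhorizontal distribution. Bracci, McKay and Ugolini \cite{BMU} constructed hyperbolic contact structures on principal $\CC$-bundles over hyperbolic manifolds. Some of these are homogeneous, so neither answer remains valid when $G$ has a radical and $D\neq T_M$.

Let $\fr$ be the radical of $\fg$ and put $\fs=\fg/\fr$. Let $\fq\subset\fg^\CC$ consist of the holomorphic vector fields vanishing at a base point, and let $\fq_\fs$ be its image in $\fs^\CC$.

\begin{definition}
The action is of \emph{Hodge type} if $[\fp,\fp]\subset\fq_\fs\subset\fp$ for a parabolic subalgebra $\fp\subset\fs^\CC$ such that $\fp\cap\fs$ is compactly embedded in $\fs$.
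\end{definition}

This is automatic if $G$ is solvable or, more generally, if $\fs$ is compact (Section \ref{misc}). It also holds for all the spaces in Seo's theorem.

Choose a Cartan subalgebra $\ft\subset\fp\cap\fs$ and positive roots whose root spaces lie in $\fp$. Call a positive root $\delta$ \emph{crossed} if $\fs^{-\delta}\not\subset\fp$. Define the \emph{degree} of a root as the sum of its coefficients at the non-compact simple roots. Let $Z$ be the flag domain defined by $\fp$; it may have compact factors. The roots of degree $\geq0$ define a canonical flag domain $F$ and a projection $Z\to F$. The superhorizontal distribution of $F$ corresponds to degree $-1$.

A \emph{Siegel tower} over $Z$ is a sequence of homogeneous holomorphic fibrations $M_r\to\dots\to M_0=Z$, each of one of two kinds. A \emph{transversal extension} is a principal bundle with complex nilpotent group, whose distribution projects isomorphically onto that of the base. A \emph{Siegel extension} has fibres $\{\operatorname{Im}z>P(w,\bar w)\}$, with $P$ a weighted homogeneous polynomial. It carries a definite Hermitian form $L$ and a dominant weight $\lambda$. The precise definitions, in terms of linear data, are in Section \ref{towers}.

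\begin{thm}\label{main}
Let $(M,D)$ be $G$-homogeneous of Hodge type. Then $(M,D)$ is Kobayashi hyperbolic if and only if $G$ preserves a Hermitian metric on $M$ and the universal covering of $(M,D)$ is a Siegel tower over $Z$ such that
\begin{enumerate}
\item the form $L$ of every Siegel extension is positive;
\item $Z\to F$ maps the distribution of $Z$ into the superhorizontal distribution;
\item for every crossed compact simple root $\alpha$, some Siegel extension has $\langle\lambda,\alpha^\vee\rangle>0$.
\end{enumerate}
The group of the tower is obtained from $G$ by enlarging the isotropy, without changing $\fs$ or $\fp$.
\end{thm}

For a tower of height zero, (2) and (3) give back Seo's list.

\begin{cor}\label{cor}
Let $(M,D)$ be $G$-homogeneous.
\begin{enumerate}
\item Suppose $G$ is solvable. Then $(M,D)$ is Kobayashi hyperbolic if and only if $G$ preserves a Hermitian metric and the universal covering is obtained from a point by transversal extensions and Siegel extensions with positive $L$. This covering is diffeomorphic to a Euclidean space.
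\item Suppose $G$ is unimodular, the action is of Hodge type and $(M,D)$ is Kobayashi hyperbolic. Then $G$ is semisimple, and the universal covering is a canonical flag domain with its superhorizontal distribution.
\end{enumerate}
\end{cor}

We do not obtain a classification for all Lie groups. Not every action is of Hodge type: an example is $GL^+_n(\RR)\ltimes\operatorname{Sym}_n(\RR)$ acting on the Siegel half-space, $n\geq2$. Nor do we reprove the part of Seo's theorem which shows that hyperbolic actions of linear semisimple groups are of Hodge type.

The idea of grading $\fg$ by means of an abelian ideal comes from the theory of $j$-algebras \cite{VGP} and from Nakajima's papers. Two new difficulties appear here. The grading can have eigenvalues other than $0,\frac12,1$, and the base of a hyperbolic tower need not be hyperbolic. We therefore run the induction on a weaker, algebraic property, which passes to the base by a trace identity.

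Section \ref{towers} defines Siegel towers. Section \ref{suff} proves that the conditions of Theorem \ref{main} are sufficient, Section \ref{examples} gives examples, and Section \ref{nec} proves necessity and Corollary \ref{cor}. Throughout, a bar denotes conjugation of $\fg^\CC$ with respect to $\fg$, a character of a Lie algebra is a linear form vanishing on brackets, and $\partial=\partial/\partial z$. References to \cite{Seo} use the arXiv numbering.

\section{Siegel towers}\label{towers}

\subsection{Triples and entire curves}
A \emph{triple} $(\fg,\fq,\fd)$ consists of a real Lie algebra, a subalgebra $\fq\subset\fg^\CC$ and a subspace $\fd\supset\fq$ which generates $\fg^\CC$, such that $\fq+\bar\fq=\fg^\CC$ and $[\fq,\fd]\subset\fd$. A homogeneous pair $(M,D)$ gives a triple, with $\fd/\fq$ the fibre of $D$ at the base point, and this triple determines the universal covering. Triples descend to quotients of $\fg$. Put $\fv=\fg\cap\fq$ and $\fm=\fd\cap\bar\fq$. Then
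\[
\fd=\fq+\fm,\qquad [\fm,\bar\fm]\subset\fd\cap\bar\fd=\fm+\bar\fm .
\]
Induction on the length of brackets gives the following.
\begin{itemize}
\item[(G)] If $\fd=\fq+\mathfrak l$, the iterated brackets of elements of $\mathfrak l$ span $\fg^\CC$ modulo $\fq$.
\end{itemize}
In particular $\fm$ generates $\bar\fq$, and the eigenvalues of an element of $\fq$ on $\fg^\CC/\fq$ are non-empty sums of its eigenvalues on $\fd/\fq$.

An \emph{entire curve} of a triple is a smooth map $\xi\colon\CC\to\fm$ with
\begin{equation}\label{MC}
\bar\partial\xi-\partial\bar\xi=[\xi,\bar\xi].
\end{equation}
It is \emph{trivial} if its values lie in $\fv^\CC$. Equation \eqref{MC} says that $\xi=g^{-1}\partial g$ for a map $g\colon\CC\to G$. Thus non-trivial entire curves correspond to non-constant horizontal maps $\CC\to M$. A \emph{flat vector} is an $x\in\fm\setminus\fq$ with $[x,\bar x]=0$, that is, a constant non-trivial solution of \eqref{MC}.

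\begin{lem}\label{brody}
A $G$-homogeneous pair $(M,D)$ is Kobayashi hyperbolic if and only if $G$ preserves a Hermitian metric and all entire curves are trivial.
\end{lem}

\begin{proof}
If $(M,D)$ is hyperbolic, its automorphism group is a Lie group with compact isotropy \cite[Proposition 2.5]{Seo}, and horizontal maps from $\CC$ are constant. Conversely, suppose the derivatives at $0$ of horizontal discs are unbounded in an invariant metric. Brody's reparametrization \cite{Bro}, followed by translation to the base point, yields a non-constant horizontal map $\CC\to M$. So these derivatives are bounded, and $d_{M,D}$ dominates a multiple of the Riemannian distance.
\end{proof}

\subsection{Two kinds of extension}
A nilpotent ideal $\fc\subset\fg$ is \emph{transversal} if
\[
\fc^\CC=\fu\oplus\bar\fu,\qquad\text{where }\ \fu=\fc^\CC\cap\fq=\fc^\CC\cap\fd .
\]
Then $\fu$ is normalized by $\fd$, so it is an ideal. We call the triple a \emph{transversal extension} of its quotient by $\fc$. The projection is injective on $\fm+\bar\fm$, and it maps $\fm$ and $\fv$ onto the corresponding spaces of the quotient. Hence entire curves and flat vectors of the two triples correspond bijectively.

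Next, suppose that $Y,N\in\fg$ satisfy $[Y,N]=N\neq0$ and $Y-iN\in\fq$, and that $\ad Y$ is diagonalizable with eigenvalues in $[0,1]$. Write $\fg_s$ for its eigenspaces and $\fg_+=\bigoplus_{s>0}\fg_s$. The spaces
\begin{equation}\label{fe}
\ff=e^{-i\ad N}\fq,\qquad\fe=e^{-i\ad N}\fd
\end{equation}
are graded, because $Y\in\ff$. Put $\fm_s=\fe_s\cap\bar\ff_s$.

\begin{definition}
The triple is a \emph{Siegel extension} of its quotient $(\fg_0,\ff_0,\fe_0)$ by $\fg_+$ if
\begin{itemize}
\item[(S1)] $\fg_s^\CC=\ff_s\oplus\bar\ff_s$ for $0<s<1$, while $\fg_1^\CC=\ff_1\oplus\CC N\oplus\bar\ff_1$ and $\fe_1=\ff_1\oplus\CC N$;
\item[(S2)] for $0<s<1$, we have $\fm_s=0$ unless $s\in\{\frac12,\frac14,\frac18,\dots\}$, and $[w,\bar w]\neq0$ for all non-zero $w\in\fm_s$.
\end{itemize}
\end{definition}

Since $\fe_1\cap\bar\fe_1=\CC N$, the formula $i[w,\bar w]=L(w)N$ defines a Hermitian form $L$ on $\fm_{1/2}$. It is definite by (S2), and we count it as positive if $\fm_{1/2}=0$. The isotropy $\fv_0=\fg_0\cap\ff_0$ of the base preserves $\RR N$. The centralizer of $N$ in $\fv_0$ is $\fv$, so $\fv_0=\fv\oplus\RR Y$.

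Let $\psi$ be the linear form on $\fg_1^\CC$ with $\psi(N)=1$ and kernel $\ff_1+\bar\ff_1$. For $x\in\fm_0$ write
\[
[x,N]=a(x)N+\bar f\quad(f\in\ff_1),\qquad h(x)=\psi([x,f]).
\]
By \eqref{fe}, an element $\xi=x+\sum_{s>0}\xi_s$ lies in $\fm$ if and only if $x\in\fm_0$, $\xi_s\in\fm_s$ for $0<s<1$, and
\begin{equation}\label{xi1}
\xi_1-i[x,N]\in\bar\ff_1,\qquad \xi_1+i[x,N]\in\fe_1 .
\end{equation}
These two conditions mean that $\xi_1=i(a(x)N-\bar f)$.

For $y\in\fg_0^\CC$ let $\tau(y)$ be the trace of the block $\ff_1\to\ff_1$ of $\ad y$ in the decomposition (S1). For $x\in\fm_0$ we have $[\bar x,\ff_1]\subset\ff_1$ and $[x,\ff_1]\subset\ff_1+\CC N$. Multiplying block matrices gives
\begin{equation}\label{trace}
h(x)=\tau([\bar x,x]).
\end{equation}
This is a form of the classical curvature formula for the determinant of a subbundle.

\begin{lem}\label{lift}
Let $x$ be an entire curve of the base of a Siegel extension.
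\begin{enumerate}
\item If $a(x)\equiv0$ and $h(x)\equiv0$, then $x-i[x,N]$ is an entire curve.
\item Suppose $x$ has values in $\fb^\CC$, where $\fb\subset\fg_0$ is a solvable subalgebra which contains $Y$ and acts on $\fg_1$ with real eigenvalues. Then for some real function $\varphi$, the curve $x+(\partial\varphi)Y$ lifts to an entire curve with values in $(\fb+\fg_+)^\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nabla=\partial+\ad x$.

(1) Here $f=[\bar x,N]$. For $x-i\bar f$, the $\fg_1$-component of \eqref{MC} reads $A+\bar A=0$ with $A=\nabla f\in\fe_1$. Equation \eqref{MC} for $x$, applied to $N$, gives $A=\bar A$. Hence $A\in\CC N$ and $A=\psi(A)N=h(x)N=0$.

(2) Write $x=g^{-1}\partial g$ with $g$ in the connected group of $\fb$. Triangularize $\fb$ on $\fg_1$, and let $w_0$ be the first basis vector with $\psi(w_0)\neq0$, say $\psi(w_0)>0$. Then $w=\operatorname{Ad}(g^{-1})w_0$ satisfies $\psi(w)>0$ and $\nabla w=0$. Replacing $g$ by $g\exp(\varphi Y)$ with $\varphi=\log\psi(w)$, we may assume $w=N+k+\bar k$ with $k\in\ff_1$. Put $b=i(\bar k-k)\in\fg_1$. Then $\xi=(ge^b)^{-1}\partial(ge^b)=x+\nabla b$ solves \eqref{MC}. Since $[x,N]=-\nabla k-\nabla\bar k$, the two expressions in \eqref{xi1} are $2i\nabla\bar k\in\bar\ff_1$ and $-2i\nabla k\in\fe_1$.
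\end{proof}

\subsection{Properties of Siegel towers}
A \emph{Siegel tower} is a triple obtained by finitely many extensions of the two kinds from a triple
\begin{equation}\label{bottom}
(\fs\oplus\fz,\ \fp\oplus\fz^\CC,\ \fd_Z\oplus\fz^\CC).
\end{equation}
Here $\fz$ is abelian, and $\fs$ and $\fp$ are as in the introduction. At any stage, let $\fn$ be the kernel of $\fg\to\fs\oplus\fz$.

\begin{lem}\label{props}
At every stage of a Siegel tower:
\begin{enumerate}
\item some $X\in\fq$ has only eigenvalues of positive real part on $\fg^\CC/\fq$;
\item $\fn=[\fg,\fn]$, so $\fn$ acts trivially on irreducible finite-dimensional modules;
\item $\fv$ injects into $\fs\oplus\fz$, and its image contains $\ft$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{bottom}, take for $X$ the negative of the grading element of $\fp$. We argue by induction.

In a transversal extension any lift of $X$ to $\fq$ works, by (G). It is invertible on $\bar\fu$, so $\fc=[\fg,\fc]$, and $\fv$ is unchanged.

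In a Siegel extension take $e^{i\ad N}(X+kY)$ with $k$ large, and note that $\fg_+=[Y,\fg_+]$. By (2), an element of $\fv_0$ lying over $\ft$ has imaginary eigenvalues on $\fg_1$. It therefore kills $N$ and lies in $\fv$.
\end{proof}

By (1), $\fq$ is its own normalizer. So $\fv$ generates a closed subgroup of the simply connected group of $\fg$, and each stage is a simply connected homogeneous manifold. In a transversal extension $\exp\fc$ acts freely, since a unipotent element normalizing $\fq$ has its logarithm in $\fv$. In a Siegel extension the fibre is the orbit of $\exp(iN)$ under $\exp(\RR Y)\exp\fg_+$ in the affine space $\exp\fg_+^\CC/\exp\ff_+$. This is the domain $\{\operatorname{Im}z>P\}$ of the introduction, with $z$ a coordinate along $N$. All fibres are diffeomorphic to Euclidean spaces.

We regard weights of $\ft$ as linear forms on $\fg^\CC$, through the projection to $\ft^\CC$ along the root spaces and $\fz$. By (2), the trace of $\fq$ on a $\fq$-subquotient of a $\fg^\CC$-module has the form $\lambda+\nu$. Here $\lambda$ is a character of $\fp$ and $\nu$ is a character of $\fg^\CC$. The same holds for $\bar\fq$ and $\bar\fp$.

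The \emph{weight} of a Siegel extension is the $\lambda$ given by the trace of $\ff_0$ on $\ff_1$. It is dominant. Indeed, the line $\det\ff_1\subset\bigwedge\fg_1^\CC$ survives in some composition factor, where it is a highest weight line.

\section{Kobayashi hyperbolicity and superharmonic functions}\label{suff}

Call an entire curve $\xi$ \emph{level} if $\nu(\xi)\equiv0$ for every character $\nu$ of $\fg$ that vanishes on $\fv$. Every entire curve of \eqref{bottom} is level. By Lemma \ref{props}(2), being level is unaffected by transversal extensions.

\begin{lem}\label{level}
Consider a Siegel extension of weight $\lambda$ in a tower, and let $x$ be a level entire curve of its base. Then
\[
a(x)=\partial\varphi\ \text{ for a real function }\varphi,\qquad h(x)=\lambda([\bar x,x]).
\]
An entire curve $\xi$ lifting $x$ is level if $\varphi$ is constant, and in any case
\begin{equation}\label{pde}
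\partial\bar\partial e^\varphi=e^\varphi\Big(\lambda([\bar x,x])-\tfrac12L(\xi_{1/2})\Big).
\end{equation}
\end{lem}

\begin{proof}
On $\bar\ff_0$, the form $a$ is the trace on $\bar\fe_1/\bar\ff_1$. It vanishes on $\fv$, so by Lemma \ref{props}(3) it is the restriction of a character $\nu_0+i\nu'$ of $\fg_0$, with $\nu_0,\nu'$ real. Since $a$ is real on $\fv_0$, the character $\nu'$ vanishes on $\fv_0$ and hence on $x$. So $a(x)=\nu_0(x)$, which has the form $\partial\varphi$ by \eqref{MC}. The characters vanishing on $\fv$ are spanned by $\nu_0$ and those vanishing on $\fv_0$. This gives the assertion on level lifts.

On $\ff_0$ we have $\tau=\lambda+\nu_1$. On $\bar\ff_0$, the form $\tau$ is the trace on $\fg_1^\CC/\bar\fe_1$, say $\lambda'+\nu_2$. Comparing the two on $\fv_0$ shows that $\lambda'=\lambda$ and that $\nu_1-\nu_2$ vanishes on $\fv_0$. So $\tau-\lambda-\nu_1$ vanishes on the values of $x$ and of $\bar x$. By \eqref{MC} it vanishes on $[x,\bar x]$. Now \eqref{trace} gives $h(x)=\lambda([\bar x,x])$, which is real.

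Finally, apply $\psi$ to the $\fg_1$-component of \eqref{MC}. By \eqref{xi1} and (S2), the result is
\[
2i\,\partial\bar\partial\varphi=-2i|\partial\varphi|^2+2i\,h(x)-iL(\xi_{1/2}).
\]
This is \eqref{pde}.
\end{proof}

\begin{prop}\label{noentire}
Every entire curve of a Siegel tower satisfying \textup{(1)--(3)} of Theorem \ref{main} is trivial.
\end{prop}

\begin{proof}
Let $\xi$ be an entire curve. The superhorizontal distribution of $F$ is Kobayashi hyperbolic \cite[Theorem 4.1]{Seo}, by the curvature computation of Griffiths and Schmid \cite{GS}. By condition (2), the image of $\xi$ in $\fs^\CC$ therefore involves only roots of degree zero, all of which are compact. With suitably normalized root vectors, the weight of each Siegel extension satisfies
\begin{equation}\label{sign}
\lambda([\bar\xi,\xi])=-\sum_{\delta\text{ crossed},\ \deg\delta=0}\langle\lambda,\delta^\vee\rangle\,|\xi_{-\delta}|^2\leq0 .
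\end{equation}

We claim that the image of $\xi$ at every stage is level. Suppose this holds for the base of a Siegel extension. By \eqref{pde}, \eqref{sign} and condition (1), $e^\varphi$ is a positive superharmonic function on $\CC$. So it is constant, which proves the claim by induction. It also shows that
\[
a(x)=0,\qquad\xi_{1/2}=0,\qquad\lambda([\bar\xi,\xi])=0
\]
in every Siegel extension. By condition (3) and \eqref{sign}, the image of $\xi$ in $Z$ is trivial.

Now climb the tower again. If the image $x$ in the base of a Siegel extension is trivial, then $a(x)=0$ gives $x\in\fv^\CC$ and $\xi_1=0$. Suppose $s\in(0,\frac12)$ is the largest index with $\xi_s\not\equiv0$. The $\fg_{2s}$-component of \eqref{MC} is then $[\xi_s,\bar\xi_s]=0$, contrary to (S2). Hence the curve is trivial at every stage.
\end{proof}

With Lemma \ref{brody}, this proves the ``if'' part of Theorem \ref{main}.

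\section{Examples}\label{examples}

\begin{example}
Let $\mathbb H$ be the upper half-plane. The contact structure $dz_3=z_1\,dz_2$ on $\mathbb H^2\times\CC$ is a transversal extension of $\mathbb H^2$. It is one of the lifts studied in \cite{BMU}.
\end{example}

\begin{example}
Let $\fs$ be $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. Put $\fg_0=\fs\oplus\RR Y$, and let $\fg_+=\fg_1$ be the real form of the irreducible module of dimension $2k+1$. Take $\ff_0=\fp+\CC Y$ with $\fp$ a Borel subalgebra containing $\ft$, and $\fe_0=\fg_0^\CC$. Let $\ff_1$ be the sum of the positive weight spaces, and let $N$ have weight zero.

This is a Siegel extension with $\dim M=k+2$, $\operatorname{rank}D=2$ and $\langle\lambda,\alpha^\vee\rangle=k(k+1)$. For $\mathfrak{su}(1,1)$ it is always hyperbolic. For $\mathfrak{su}(2)$ it is hyperbolic exactly when $k\geq1$. In that case the base $\mathbb P^1$ is not hyperbolic, and $M$ is homotopy equivalent to $S^2$.
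\end{example}

\begin{example}
The eigenvalue $\frac14$ does occur. Let
\[
P=|y|^2-2\operatorname{Re}(\bar xw)+\tfrac14|x|^4,\qquad M=\{\operatorname{Im}z>P\}\subset\CC^4,
\]
and let $D$ be given by $dw=x\,dy$. The maps
\[
(x,y,w)\mapsto\big(x+a,\ y+\bar ax+b,\ w+ay+\tfrac12\bar ax^2+|a|^2x+c\big)
\]
preserve $D$ and change $P$ by the real part of a holomorphic polynomial, so they extend to $M$. Together with the real translations of $z$ and the dilations $(tx,t^2y,t^3w,t^4z)$, they generate a transitive solvable group.

Along a horizontal curve, $\partial\bar\partial P=|y'-\bar xx'|^2$. On an entire one, $\operatorname{Im}z-P$ is positive and superharmonic, so $y'=\bar xx'$. Applying $\bar\partial$ gives $x'=0$, and the curve is constant. Thus $(M,D)$ is hyperbolic, although $M$ is not pseudoconvex.
\end{example}

\section{Kobayashi hyperbolic homogeneous manifolds}\label{nec}

\subsection{Lie algebra structures}
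Let $(M,D)$ be hyperbolic and $G$-homogeneous of Hodge type. By Lemma \ref{brody} we may assume that $M$ is simply connected.

A derivation of $\fg$ preserving $\fq$ and $\fd$ integrates to automorphisms of $(M,D)$ fixing the base point. So it equals $\ad v$ for an infinitesimal automorphism $v$ vanishing there. If $v\notin\fg$, replace $\fg$ by $\fg+\RR v$. This does not change $\fs$. The action remains of Hodge type, because $\fp$ is the normalizer of $\fq_\fs$. The automorphism group is finite-dimensional, so after finitely many steps
\begin{equation}\label{sat}
\text{every derivation of $\fg$ preserving $\fq$ and $\fd$ lies in $\ad\fv$.}
\end{equation}
Let $\fn$ be the largest nilpotent ideal of $\fg$, so that $\fg/\fn=\fs\oplus\fz$ with $\fz$ abelian. An element of $\fv\cap\fn$ is both ad-semisimple and ad-nilpotent. It is thus central, and hence zero.

\begin{lem}\label{jordan}
Let $\fI\subset\fn$ be an ideal of $\fg$ and $y\in\fg\cap(\fq+\fI^\CC)$. There are $y_h\in\fr$, $y_e\in\fg$ and $c\in\fI^\CC$ such that $\ad y_h$ and $\ad y_e$ are the hyperbolic and elliptic parts of $\ad y$, and
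\[
y-y_h-y_e\in\fn,\qquad e^{\ad c}y_h\in\fq,\qquad e^{\ad c}y_e\in\fq .
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the semisimple part of $\ad y$. Choose an element of $\fq$ in $y+\fI^\CC$. By conjugation we can remove the components in the image of $\sigma$, one term of the lower central series of $\fI$ at a time. So this element is $e^{\ad c}(y+c_0)$, with $c,c_0\in\fI^\CC$ and $\sigma c_0=0$. Then $\sigma$ is also the semisimple part of $\ad(y+c_0)$.

Let $\delta$ be the hyperbolic or the elliptic part of $\ad y$. It is a real derivation and a polynomial in $\ad(y+c_0)$, so it preserves $e^{-\ad c}\fq$ and $e^{-\ad c}\fd$. In $\CC\delta\ltimes\fg^\CC$ write $e^{\ad c}\delta=\delta+c'$ with $c'\in\fI^\CC$, and choose $y_0\in\fg$ with $y_0+c'\in\fq$. Then $\delta-\ad y_0$ preserves $\fq$ and $\fd$. By \eqref{sat} it equals $\ad v$ with $v\in\fv$. The element $y_\delta=y_0+v$ satisfies $\ad y_\delta=\delta$ and $e^{\ad c}y_\delta=y_\delta+c'\in\fq$.

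The images of $y,y_h,y_e$ in $\fs$ lie in $\fp\cap\fs$, which has no non-zero hyperbolic or nilpotent element. So $y_h\in\fr$. The ad-nilpotent element $y-y_h-y_e$ also lies in $\fr$, hence in $\fn$.
\end{proof}

Call a quotient of our triple by an ideal contained in $\fn$ \emph{admissible} if it has no flat vector and satisfies $\fv\cap\fn=0$. We use the same letters for objects in the quotient. The original triple is admissible.

\begin{prop}\label{step}
After a change of base point by $\exp\fn$, an admissible quotient with $\fn\neq0$ is a transversal or a Siegel extension of an admissible quotient of smaller dimension.
\end{prop}

\begin{proof}
\emph{Step 1: a dichotomy.} Let $\fa\subset\fn$ be a minimal ideal, so $[\fn,\fa]=0$. Put $\fk=\fg\cap(\fq+\fa^\CC)$ and $\fc=\fk\cap\fn$. The algebra $\fk/\fc$ embeds in $(\fp\cap\fs)\oplus\fz$, so it is reductive. Since $\fz$ acts on the irreducible module $\fa$ by real or complex scalars, $\fk$ acts on $\fa$ by infinitesimal similarities of a Euclidean metric.

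The subspace $T=\{b\in\fa: ib\in\fq+\fn\}$ is $\fk$-invariant. Define $\kappa\colon\fk\to\fa/T$ by $y-i\kappa(y)\in\fq+\fn$. This is a cocycle which vanishes on $\fc$. It is surjective because $\fg+\fq=\fg^\CC$.

Apply Lemma \ref{jordan} to the preimage of $\fa$. It gives $\kappa(y)=[y,\operatorname{Im}c]$, so each affine vector field $b\mapsto[y,b]-\kappa(y)$ on $\fa/T$ has a zero. The linear parts are semisimple, so the centre of $\fk/\fc$ has a common zero. By Whitehead's lemma all of $\fk$ has one, say $b_0$. Thus $[\fk,b_0]=\fa/T$.

If $T\neq\fa$, then $b_0\neq0$ and some $y\in\fk$ has the eigenvalue $1$ on $\fa$. Its hyperbolic part $y_h$ lies in $\fr$, so it acts on $\fa$ as the identity. Then $e^{\ad c}y_h=y_h-c\in\fq$. Put $Y=y_h-\operatorname{Re}c$, a conjugate of $y_h$, and $N=\operatorname{Im}c$. We have shown that either $T=\fa$, or
\begin{equation}\label{YN}
Y\in\fr,\quad N\in\fa\subset\fg_1,\quad Y-iN\in\fq,\quad \ad Y\text{ is diagonalizable over }\RR .
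\end{equation}

\emph{Step 2: if $T=\fa$, then $\fc$ is a transversal ideal.} Put $\fu=\fc^\CC\cap\fq$. The hypothesis and $\fv\cap\fn=0$ give
\[
\fc^\CC=\fu\oplus\bar\fu=\fu+\fa^\CC=\bar\fu+\fa^\CC .
\]
As $\fa$ is central in $\fn$, it follows that $[\fc,\fc]\subset\fu\cap\bar\fu=0$. There are no flat vectors, so $\bar\fu\cap\fd=0$. It remains to prove that $\fc$ is an ideal.

Put $\fm'=\fm\cap\fn^\CC$; then $\fm'\cap\fc^\CC=0$. Modulo $\fa^\CC$, an element of $\fc$ lies both in $\fq$ and in $\bar\fq$. Hence $[\fc,\fm']\subset\fm'$ and
\[
[\fc,\fm]\subset(\fd+\bar\fu)\cap(\bar\fq+\fu)\cap\fn^\CC=\fm'+\fc^\CC .
\]
Suppose $[\fc,\fm]\not\subset\fc^\CC$, and let $k\geq1$ be maximal with $(\ad\fc)^k\fm\not\subset\fc^\CC$. Then $(\ad\fc)^{k+1}\fm\subset\fm'\cap\fc^\CC=0$. By polarization there are $y\in\fc$ and $x\in\fm$ with $(\ad y)^kx\in x'+\fc^\CC$, where $0\neq x'\in\fm'$. Moreover $[\fc,x']=0$. Since $[x,\bar x]\in\fm+\bar\fm$ and $2k\geq k+1$,
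\[
0=(\ad y)^{2k}[x,\bar x]=\binom{2k}{k}[x',\bar x'] .
\]
So $x'$ is a flat vector, a contradiction. Hence $\fm+\bar\fm$, which generates $\fg^\CC$, normalizes $\fc^\CC$.

\emph{Step 3: the eigenvalues in the case \eqref{YN}.} Define $\ff,\fe,\fm_s$ as in \eqref{fe}. For $s\neq0$ we have $\fg_s\subset\fn$, so $[N,\fg_s]=0$. Consequently
\[
\ff_s\cap\bar\ff_s=0\ \text{ and }\ \fm_s\subset\fm\quad(s\neq0),\qquad\quad\fg_s^\CC=\ff_s+\bar\ff_s\quad(s\neq1).
\]
Let $0\neq w\in\fm_s$ with $s\neq0$. Then $[w,\bar w]$ is a non-zero element of $\fe_{2s}\cap\bar\fe_{2s}$. Unless $s=\frac12$, this space is $\fm_{2s}+\bar\fm_{2s}$. By finiteness of the dimension, $s\in\{\frac12,\frac14,\dots\}$.

In particular $\fe_s=\ff_s$ for $s\notin[0,1]$. By (G), $\ff_s=\fg_s^\CC$ for $s<0$, and so $\fg_s=0$ for $s<0$. Therefore $\bigoplus_{s>1}\fg_s$ is a transversal ideal. We may assume that it is zero.

\emph{Step 4: the eigenvalue one.} Put $U=\fg_1/(\fg_1\cap(\ff_1+\bar\ff_1))$ and $E=\fe_1/\ff_1$. Since $\fm_1=0$, the space $E$ embeds in $U^\CC$. If $E=0$, Step 3 gives $\fm_s=0$ for all $s>0$. Then (G) gives $\ff_1=\fg_1^\CC$, which is impossible. So $E\neq0$.

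Let $\fv_0=\fg_0\cap\ff_0$. Writing the elements of $i\fg_1$ as elements of $\fg+\fq$ shows that $[\fv_0,N]$ maps onto $U$. Hence $U$ is a quotient of $\fa$, and $\fv_0\subset\fk$ acts on $U$ by similarities.

Suppose $\dim U\geq2$. The skew-symmetric part of $\fv_0$ has an open orbit on the unit sphere, so it is transitive there. Thus the group of $\fv_0$ is transitive on $U\setminus\{0\}$, and the skew-symmetric part acts non-trivially on $E$. Choose $R\in\fv_0$ and $w\in\fe_1\setminus\ff_1$ with $[R,w]\equiv iw$ modulo $\ff_1$. Then $\operatorname{Im}w\neq0$ in $U$. So $(e^{\ad w}\ff,e^{\ad w}\fe)$ is conjugate to $(\fq,\fd)$ under the real group of $\fv_0+\fg_1$. The algebra $e^{\ad w}\ff$ contains $Y-w$ and $R-iw$. Hence it contains $Y+iR$, and $Y-iR\equiv2w$ modulo this algebra. As $[Y,R]=0$, the vector $Y-iR$ is flat for the conjugate triple, a contradiction.

So $\dim U=\dim E=1$, and $N\neq0$ in $U$. The space $\fe_1\cap\bar\fe_1$ is then a line complementary to $\ff_1+\bar\ff_1$. It is spanned by a real $N'$ with $N=N'+k+\bar k$, $k\in\ff_1$. We have $\fq=e^{\ad b}e^{i\ad N'}\ff$ with $b=i(\bar k-k)\in\fg_1$, and likewise for $\fd$. After moving the base point by $\exp(-b)$, we obtain a Siegel extension with data $Y,N'$.

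\emph{Step 5: the base is admissible.} This is clear for a transversal extension. In a Siegel extension, an element of $\fv_0\cap\fn$ kills $N'$, so it lies in $\fv\cap\fn=0$. Let $x$ be a flat vector of the base. Subtracting a multiple of $Y$, we may assume $a(x)=0$. By \eqref{trace}, $h(x)=0$. Lemma \ref{lift}(1) then produces a flat vector of the extension, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to prove the ``only if'' part. Repeated use of Proposition \ref{step} leads to a triple on $\fs\oplus\fz$ without flat vectors. We first show that it has the form \eqref{bottom}.

No non-zero real combination of roots vanishes on $\fq_\fs\cap\ft^\CC$, because this space and its conjugate span $\ft^\CC$. Hence $\fq\supset[\fq_\fs,\fq_\fs]=[\fp,\fp]$. For the same reason, $\fd$ is a sum of root spaces and a subspace of $\mathfrak j=(\ft\oplus\fz)^\CC$. The absence of flat vectors gives $\fd\cap\mathfrak j=\fq\cap\mathfrak j$.

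Let $I$ be the set of positive roots $\delta$ with $\fs^{-\delta}\subset\fd$. With any root it contains all smaller positive roots. Since $\fd$ generates, $I$ contains every simple root and $\fd$ projects onto $\fz^\CC$. So $\fd$ contains the simple coroots, and then all of $\mathfrak j$. Thus $\fq=\fp\oplus\fz^\CC$, and our triple is a Siegel tower.

We now describe two configurations that would give a non-trivial entire curve in $M$, and so cannot occur.

\smallskip
\emph{(A) A crossed compact root $\gamma\in I$ with $\langle\lambda,\gamma^\vee\rangle=0$ for all weights $\lambda$ of the tower.} The corresponding $SU(2)$-orbit in $Z$ is a horizontal rational curve. It gives a non-trivial level entire curve with values in $\fsl_2(\gamma)$, on which every $\lambda$ vanishes. At a Siegel extension, replace the curve $x$ by $x-(\partial\varphi)Y$, with $\varphi$ as in Lemma \ref{level}. Then $a(x)=h(x)=0$, and Lemma \ref{lift}(1) gives a level lift with the same image in $\fs^\CC$. In this way the curve lifts to $M$.

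\smallskip
\emph{(B) Real elements $Y,N$ and a vector $w\in\fm\setminus\fq$ at some stage, with}
\begin{gather*}
Y+iN\in\fm,\qquad[Y,N]=N,\qquad[Y,w]=\tfrac12w,\\
[N,w]=0,\qquad i[w,\bar w]=-2N,
\end{gather*}
\emph{where either $Y,N$ are the data of a Siegel extension, or $Y,N,w\in\fs^\CC$ at the bottom stage.} With $u=1+|z|^2$, a direct computation shows that
\[
\xi=u^{-1/2}\,w+(\partial\log u)(Y+iN)
\]
solves \eqref{MC}. Let $\fb$ be spanned by $\fn$, by lifts of the grading elements of all Siegel extensions, and by lifts of $Y,N,\operatorname{Re}w,\operatorname{Im}w$. Modulo $\fn$, each grading element is an element $y_h\in\fr$ from Lemma \ref{jordan}. It therefore acts by a real scalar on each composition factor of $\fg$. So $\fb$ is a solvable subalgebra acting on $\fg$ with real eigenvalues. By Lemma \ref{lift}(2), $\xi$ lifts through all higher stages to $M$.

\smallskip
Condition (1) holds because (B) cannot occur. Condition (3) holds because (A) cannot occur.

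Suppose that condition (2) fails. Let $\gamma\in I$ have minimal height among the roots of degree at least $2$. Choose a simple root $\alpha$ with $(\gamma,\alpha)>0$, and put $\beta=\gamma-\alpha\in I$. By minimality $\alpha$ and $\beta$ have degree $1$, so they are non-compact. The root $\gamma$ has degree $2$, so it is compact and crossed.

\emph{Case 1: $\gamma+\alpha$ is not a root.} Then $S=\bigoplus_{k\geq0}\fs^{-\gamma+k\alpha}$ is an irreducible $\fsl_2(\alpha)$-module contained in $\fm$, and $[S,\bar S]\subset\ft^\CC+\fsl_2(\alpha)$. Choose a real basis $Y,N,N^-$ of $\fsl_2(\alpha)$ with
\[
[Y,N]=N,\qquad[Y,N^-]=-N^-,\qquad[N,N^-]=2Y,
\]
such that $\fp\cap\fsl_2(\alpha)=e^{i\ad N}\langle Y,N^-\rangle$. Let $w\in S$ be a non-zero vector killed by $N$.

If $\dim S\geq3$, then $[w,\bar w]$ has $Y$-weight at least $2$, so it vanishes. A non-zero nilpotent element of $\fp\cap\bar\fp$ cannot commute with its conjugate. So $w$ is a flat vector, which is impossible.

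If $\dim S=2$, then $[Y,w]=\frac12w$ and $i[w,\bar w]\in\RR N$. Put $w'=[N^-,w]$, so that $[N,w']=w$. The vector $w'+iw$ spans the line of $S$ fixed by $\fp\cap\fsl_2(\alpha)$, which is $\fs^{-\beta}$. Since $\beta$ is non-compact, the Killing form $B$ satisfies
\[
0<B(w'+iw,\ \bar w'-i\bar w)=2iB(w,\bar w')=-2B(i[w,\bar w],N^-).
\]
As $B(N,N^-)>0$, rescaling $w$ gives configuration (B).

\emph{Case 2: $\gamma+\alpha$ is a root.} The $\alpha$-string through $\gamma$ then has four elements, so $\alpha,\beta,\gamma$ are short roots of a factor of type $G_2$. Take any Siegel extension, and pass to the graded module of a composition series of $\fg_1^\CC$. Let $n(\mu)$ be the multiplicity of the $\ft$-weight $\mu$ in $\gr\ff_1$. Then $\lambda=\sum n(\mu)\mu$.

The space $\gr\ff_1$ is $\fp$-stable, and $\fs^{-\delta}$ maps it into $\gr\fe_1$ for $\delta\in I$. By Lemma \ref{props}(3), $\gr\fe_1$ and $\gr\ff_1$ differ only in weight zero. So for $\mu\notin\ZZ\delta$, the part of $\gr\ff_1$ with weights in $\mu+\ZZ\delta$ is an $\fsl_2(\delta)$-module, and $n(s_\delta\mu)=n(\mu)$. Using $s_\alpha$, $s_\gamma$ and $s_\beta$ in turn, we get
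\[
n(k\gamma)=n(k\beta)=n(-k\alpha)=n(-k\gamma)\qquad(k\neq0).
\]
Hence $\langle\lambda,\gamma^\vee\rangle=\sum_k2k\,n(k\gamma)=0$. This holds for every Siegel extension, so we have configuration (A).

Both cases are impossible. This proves condition (2) and completes the proof. \qed

\subsection{Miscellanea}\label{misc}
We check that the action is of Hodge type whenever $\fs$ is compact; the argument is that of Wang and Tits \cite{Wang,Tits}. Let $\fp$ be the normalizer of $\fq_\fs$ in $\fs^\CC$. The compact group of $\fs$ has an open orbit on the corresponding homogeneous variety. So this variety is compact and $\fp$ is parabolic. The complex Lie algebra $\fp/\fq_\fs$ is a quotient of the compact algebra $\fp\cap\fs$, and is therefore abelian.

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Here $Z$ is a point, so conditions (2) and (3) of Theorem \ref{main} are empty. All fibres of the tower are Euclidean spaces.

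(2) Each enlargement leading to \eqref{sat} adds a derivation of trace zero, so the enlarged algebra is unimodular.

Suppose the tower contains a Siegel extension, and take the one closest to $M$. The eigenvalues of $Y-iN$ on $\fd/\fq$ are non-negative. By (G) and Lemma \ref{props}(2), a lift of $Y$ has non-negative eigenvalues on the kernels of all later transversal extensions. It has positive trace on $\fg_+$, so its trace on $\fg$ is positive, a contradiction.

Thus all extensions are transversal. The element $X$ of Lemma \ref{props}(1) can then be chosen over $\fs^\CC$, so it has trace zero on each $\bar\fu$. This forces $\bar\fu=0$. Hence $\fn=0$, and $\fz=0$ by effectiveness.

A semisimple algebra has no ideal of codimension one, so no enlargement took place and $G$ is semisimple. Condition (3) gives $Z=F$. Condition (2) and bracket generation show that the distribution is the superhorizontal one.
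\end{proof}

\end{document}
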